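\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{conjx}[thmx]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Db}{\mathbb D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\eb}{\mathbf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
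\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Motivic action conjecture in mixed signature]{Quadratic base change and the motivic action conjecture in mixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quadratic base change of weight one Hilbert modular forms preserves the algebraic structure of coherent cohomology in every degree. Over any totally real field, we deduce the motivic action conjecture with $\Qbar$-coefficients for two families of dihedral forms of mixed signature, and for every tetrahedral form after a cubic base change.
\end{abstract}
\maketitle

\section{Introduction}

A Hilbert newform of weight one occurs in every degree of the coherent cohomology of a Hilbert modular variety. Following Venkatesh's philosophy \cite{PV,HV}, Horawa \cite{Hor} conjectured that the rational structure of these groups is governed by logarithms of Stark units. In top degree this amounts to Stark's conjecture for the adjoint representation. In intermediate degrees it involves the individual entries of the regulator matrix, whereas the $L$-value only gives its determinant.

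Horawa and Li \cite{HL} proved the conjecture for certain base changes from $\Q$ to a real quadratic field. There the Galois involution diagonalizes the regulator matrix, and each entry is again an $L$-value. We treat forms which need have no such symmetry, over totally real fields of any degree.

Let $F$ be a totally real field with set of real places $\Sigma$. Let $f$ be a cuspidal newform of parallel weight one over $F$, with Artin representation $\varrho$. Conjugating the variables indexed by $J\subseteq\Sigma$ gives a class $\omega_f^J\in H^{|J|}(X,\omega)\otimes\C$, where $\omega$ is the Hodge bundle on the Hilbert modular variety $X$; see \eqref{eq:omega}. Let $e_j$ be the standard basis of $\C^\Sigma$ and $e_J=\bigwedge_{j\in J}e_j$. We want to determine the $\Qbar$-structures
\[
W^q(f):=\Big\{\sum_{|J|=q}\xi_Je_J\ :\ \sum\xi_J\,\omega_f^J\text{ is defined over }\Qbar\Big\}\subset\textstyle\bigwedge^q\C^\Sigma .
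\]

The group of Stark units is $U_f:=\Hom_{\Gal(\overline F/F)}(\Ad^0\varrho,\Oc_{\overline F}^\times\otimes\Qbar)$. For $j\in\Sigma$, choose an embedding $\iota_j\colon\overline F\to\C$ above $j$, with complex conjugation $c_j$. Since $\varrho$ is odd, $\varrho(c_j)$ is a vector in $\Ad^0\varrho$. The functional
\[
\lambda_j(u):=\log|\iota_j\,u(\varrho(c_j))|\qquad(u\in U_f)
\]
does not depend on $\iota_j$. By Dirichlet's unit theorem, the dual of $U_f$ is the $\Qbar$-structure
\[
U_f^\vee=\Big\{\xi\in\C^\Sigma\ :\ \sum_j\xi_j\lambda_j(u)\in\Qbar\text{ for all }u\in U_f\Big\}.
\]
It is spanned by the rows of the inverse of the regulator matrix.

\begin{conjx}[{\cite[Conjecture 4.17]{Hor}}, with $\Qbar$-coefficients]\label{conjA}
For every $q$, we have $W^q(f)=\bigwedge^qU_f^\vee$.
\end{conjx}

Let $G$ be the projective image of $\varrho$, and $G_\infty\subseteq G$ the subgroup generated by all complex conjugations. If $\varrho$ is induced from a character $\chi$ of a quadratic extension $K/F$, we write $\psi=\chi/\chi'$ for the associated ring class character, where $\chi'$ is the conjugate of $\chi$.

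\begin{thmx}\label{thmB}
Let $F$ be any totally real field.
\begin{enumerate}
\item If $G$ is dihedral and $G_\infty$ is a Klein four-group, then Conjecture~\ref{conjA} holds for $f$.
\item Suppose that $G\cong A_4$, or that $G\cong S_4$ and $G_\infty$ is a Klein four-group. Let $F'/F$ be the totally real cubic extension fixed by a Sylow $2$-subgroup of $G$. Then Conjecture~\ref{conjA} holds for the base change of $f$ to every totally real field containing $F'$.
\item Suppose that $\varrho$ is induced from a quadratic extension $K/F$ with exactly one complex place. Then Conjecture~\ref{conjA} for $f$ is equivalent to the rank one Stark conjecture for $L'(0,\psi)$, up to $\Qbar^\times$. It holds unconditionally if $\psi$ has order $2$, $4$ or $6$.
\end{enumerate}
\end{thmx}

The proof rests on the following theorem. It has no hypothesis on the level or on the projective image, and does not assume Stark's conjecture. For a totally real quadratic extension $F/F_0$ and a real place $j\in\Sigma_0$ of $F_0$, let $j',j''$ be the places above $j$. Define $\beta\colon\bigwedge^*\C^{\Sigma_0}\to\bigwedge^*\C^\Sigma$ by $\beta(e_j)=e_{j'}+e_{j''}$. We write $L^*$ for the leading term of an $L$-function at $s=0$.

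\begin{thmx}\label{thmC}
Let $f_0$ be a cuspidal newform of weight one over a totally real field $F_0$.
\begin{enumerate}
\item We have $W^q(f_0)=\bigwedge^qW^1(f_0)$ for all $q$.
\item If the base change $f$ of $f_0$ to $F$ is cuspidal, then $\beta(W^q(f_0))\subseteq W^q(f)$ for all $q$. Moreover, with $d=[F_0:\Q]$,
\[
\frac{\bigwedge_j(e_{j'}+e_{j''})}{L^*(\Ad^0\varrho_{f_0})},\quad
\frac{\bigwedge_j(e_{j'}-e_{j''})}{L^*(\Ad^0\varrho_{f_0}\otimes\chi_{F/F_0})}\ \in W^d(f).
\]
\end{enumerate}
\end{thmx}

\begin{remark}\leavevmode
\begin{enumerate}
\item We fall short of the full conjecture. Our results are over $\Qbar$, while \cite{Hor,HL} work over the Hecke field. We do not prove Conjecture~\ref{conjA} for a general tetrahedral, octahedral or icosahedral form over its own base field.
\item In \cite{Hor,HL}, the regulator matrix is formed with a vector of $\Ad^0\varrho$ fixed by $c_j$, chosen up to a scalar. The statement depends on these scalars, and we use the vector $\varrho(c_j)$.
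\item Theorem~\ref{thmC}(2) addresses the generalization proposed in \cite[\S1.2]{HL}. The algebraic classes we find are sums of $2^d$ of the $\omega_f^J$, in place of the sums of two suggested there.
\end{enumerate}
\end{remark}

In higher weight, each $\omega_f^J$ has an algebraic multiple, and this defines Harris's period invariants \cite{Har90b}. Horawa and Li showed that their forms have no such invariants in degree one. In mixed signature the answer is different.

\begin{corx}\label{corD}
Suppose that $\varrho$ is induced from $K/F$. Let $S\subset\Sigma$ be the set of places which split in $K$ and $C$ its complement, and assume that both are non-empty. Then
\[
\omega_f^S/L^*(\chi_{K/F})\qquad\text{and}\qquad\omega_f^C/L^*(\psi)
\]
are defined over $\Qbar$.
\end{corx}

\subsection{Sketch of proof}

Let $\xi$ be a closed $(0,1)$-form of weight one, and let $\theta_\mu$ be holomorphic theta series without a common zero. If $\bar\partial G_\mu=\theta_\mu\xi$, then $\xi$ is represented by the \v Cech cocycle $G_\mu/\theta_\mu-G_\nu/\theta_\nu$. So its class is algebraic as soon as the holomorphic modular forms $\theta_\nu G_\mu-\theta_\mu G_\nu$ have algebraic Fourier coefficients.

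Our forms $\xi$ are integrals of a theta kernel over a cycle in the locally symmetric space of a quadratic space $V$. Multiplying by $\theta_\mu$ amounts to replacing $V$ by $V\oplus N$, with $N$ definite. The cycle bounds in the larger space, and integration over a bounding chain gives $G_\mu$. The two copies of this chain in the space of $V\oplus N\oplus N$ form a new cycle. The Fourier coefficients above are its intersection numbers with special cycles, and hence are algebraic (Theorem~\ref{thm:key}).

We apply this twice. For the quadratic space of signature $(2,2)$ which gives the Doi--Naganuma lift, we use cycles in Dolbeault cohomology and obtain Theorem~\ref{thmC}. Part (1) comes from the split algebra $F=F_0\times F_0$. For $V=K$, we use topological cycles in the torus of relative units and obtain the following.

\begin{thmx}\label{thmE}
Under the hypotheses of Corollary~\ref{corD}, we have $W^1(f)\cap\C^S=U_f^\vee\cap\C^S$, and this space spans $\C^S$.
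\end{thmx}

\begin{remark}
The theta kernel for $V=K$ is that of Kudla and Millson \cite{KM}, written with the error function as in \cite{Zwe}. For $F=\Q$, a related deformation was used by Charollois and Li \cite{CL} to construct harmonic Maass forms. The kernel in signature $(n,2)$ is modelled on Borcherds's additive lift \cite[\S14]{Bor}. Enlarging a lattice and then dividing by theta series is Borcherds's embedding trick. Viazovska \cite{Via} and Ehlen \cite{Ehl} used a form of it for weight one forms over $\Q$. The use of similitudes to permute partial conjugates in Section~\ref{sec:DN} is taken from \cite{HL}.
\end{remark}

\subsection{Potential generalizations}

A cubic analogue of Theorem~\ref{thmC}(2) would remove the base change from Theorem~\ref{thmB}(2). Cubic base change is a theta lift for a triality form of $\Spin_8$, but we know no substitute there for the passage from $V$ to $V\oplus N$. For icosahedral forms, Conjecture~\ref{conjA} contains an open case of Stark's conjecture.

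\section{Preliminaries}

\subsection{Notation}
We fix $\Qbar\subset\C$, and write $a\sim b$ if $a\in\Qbar^\times b$. We put $\eb(x)=e^{2\pi ix}$, and $\hat F$ denotes the finite adeles of $F$. A class in the coherent cohomology of a variety over $\Qbar$, or of its analytification, is \emph{algebraic} if it comes from cohomology over $\Qbar$. All level subgroups are taken sufficiently small.

\subsection{Hilbert modular forms and their cohomology classes}
Let
\[
X=\GL_2(F)\backslash(\C\smallsetminus\R)^\Sigma\times\GL_2(\hat F)/U.
\]
The bundle $\omega$ has automorphy factor $\prod_j(c_jz_j+d_j)|\det\gamma_j|^{-1/2}$. On each connected component, a holomorphic section of $\omega^k$ is algebraic if and only if its Fourier coefficients are. Let $\overline X$ be a smooth toroidal compactification with boundary $\partial$. We also write $\omega$ for the canonical extension.

Let $\pi$ be the automorphic representation of $f$, and $\pi^{\mathrm{hol}}$ its space of holomorphic forms of weight one. Write $z^J$ for $z$ with its coordinates in $J$ conjugated, and $y_j=\operatorname{Im}z_j$. For $\varphi\in\pi^{\mathrm{hol}}$ and $\xi=\sum\xi_Je_J$, put
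\begin{equation}\label{eq:omega}
\omega_\varphi^J:=\varphi(z^J,g)\bigwedge_{j\in J}\frac{d\bar z_j}{y_j},\qquad\omega_\varphi^\xi:=\sum_J\xi_J\,\omega_\varphi^J .
\end{equation}
We use the following known facts \cite{Har90a,Har90b,Su,Hor}.
\begin{itemize}
\item The groups $H^*(\overline X,\omega)$ and $H^*(\overline X,\omega(-\partial))$ are computed by Dolbeault forms of moderate growth and of rapid decay, respectively. Serre duality between them is given by integration.
\item In the limit over $U$, the map $\varphi\otimes\xi\mapsto\omega_\varphi^\xi$ identifies $\pi^{\mathrm{hol}}\otimes\bigwedge^q\C^\Sigma$ with the generalized Hecke eigenspace of $\pi$ in degree $q$ of either group.
\end{itemize}
Since $\pi^{\mathrm{hol}}$ is irreducible, $W^q(f)$ is a $\Qbar$-structure on $\bigwedge^q\C^\Sigma$. For any non-zero algebraic $\varphi$, the class $\omega_\varphi^\xi$ is algebraic if and only if $\xi\in W^q(f)$. We also write $W^q(\pi)$ for this space.

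\begin{lemma}\label{lem:basic}
Let $d=[F:\Q]$.
\begin{enumerate}
\item For a Hecke character $\eta$ of finite order, the map $e_j\mapsto\eta_j(-1)e_j$ takes $W^q(\pi)$ to $W^q(\pi\otimes\eta)$. In particular, $W^q(\pi^\vee)=W^q(\pi)$.
\item An automorphism of $F$ which fixes $\pi$ preserves $W^q(\pi)$.
\item We have $W^q(f)\wedge W^{d-q}(f)\subseteq W^d(f)=\Qbar\cdot e_\Sigma/L^*(\Ad^0\varrho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m=\eta(\det g)\prod_j\eta_j(y_j)$ on $X$ is locally constant and algebraic, and
\[
m\,\omega_\varphi^J=\prod_{j\in J}\eta_j(-1)\cdot\omega_{m\varphi}^J .
\]
This proves (1), as $\pi^\vee$ is the twist of $\pi$ by a totally odd character. An automorphism of $F$ induces an algebraic automorphism of the tower $(X,\omega)$ which permutes the variables, and (2) follows.

For $\varphi'\in(\pi^\vee)^{\mathrm{hol}}$, the substitutions $z\mapsto z^J$ show that the Serre pairing of $\omega_\varphi^\xi$ and $\omega_{\varphi'}^{\xi'}$ is a fixed non-zero algebraic multiple of
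\[
\frac{\xi\wedge\xi'}{e_\Sigma}\int_X\varphi(z,g)\varphi'(\bar z,g)\prod_j\frac{dx_j\,dy_j}{|y_j|}.
\]
Take $\varphi=f$ and $\varphi'(z,g)=\overline{f(\bar z,g)}$. The integral is then the Petersson norm. By Rankin--Selberg theory \cite{Shi} and the functional equation, it is $\sim L^*(\Ad^0\varrho)$.
\end{proof}

\subsection{Cohomology of open varieties}
We need a case of the higher Koecher principle of Lan \cite{Lan}, together with its analytic version. For the bundles we use, the proof is short.

\begin{lemma}\label{lem:koecher}
Let $Y^*$ be a normal projective variety, and $Y\subset Y^*$ a smooth open subset whose complement $Z$ has codimension $c\ge2$. Let $p\colon\overline Y\to Y^*$ be a resolution which is an isomorphism over $Y$, and $\Lc$ a line bundle on $Y^*$. Over $\C$, both maps
\[
H^q(\overline Y,p^*\Lc)\to H^q(Y,\Lc)\to H^q(Y^{\an},\Lc)
\]
are bijective for $q\le c-2$. If $Z$ is finite, they are injective for $q=c-1$.
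\end{lemma}

\begin{proof}
Let $n=\dim Y$, and embed $Y^*$ locally in a smooth variety $M$ of dimension $m$. Grauert--Riemenschneider vanishing and Grothendieck duality give
\[
Rp_*\Oc_{\overline Y}\cong R\mathcal{H}om_M(p_*K_{\overline Y},K_M)[m-n].
\]
Locally, this is a complex of finite free $\Oc_M$-modules in degrees $\ge n-m$. We have $\mathcal H_Z^i(\Oc_M)=0$ for $i<m-n+c$, both algebraically and analytically \cite{Sch}. Hence $\mathcal H^i_Z(Rp_*\Oc_{\overline Y})=0$ for $i<c$ in both settings. The first claim follows from the local cohomology sequences and GAGA on $\overline Y$.

If $Z$ is finite, then $\mathcal H_Z^c(Rp_*\Oc_{\overline Y})$ embeds in a sum of copies of $\mathcal H_Z^m(\Oc_M)$. The algebraic version of this module consists of finite polar parts, and injects into the analytic version. The same exact sequences give the second claim.
\end{proof}

The lemma applies to $\omega$ and the minimal compactification of $X$, with $c=[F:\Q]\ge2$.

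\section{Algebraicity of theta lifts in degree one}\label{sec:theta}

In this section, $F$ has degree $d\ge2$ and $\tau=u+iv$ is a variable in $\Hb^\Sigma$.

\subsection{Theta forms}
Let $(V,Q)$ be a quadratic space of even dimension over $F$, with $(x,x)=2Q(x)$. We treat two cases together.
\begin{itemize}
\item[(H)] $V$ has signature $(n,2)$ at every real place, with $n\ge2$. Put $S=\Sigma$. Let $\Db_j$ be a component of the space of isotropic lines $\C w\subset V_j\otimes\C$ with $\|w\|^2:=-(w,\bar w)>0$.
\item[(R)] $V$ has signature $(n,1)$ at the places of a set $S\subsetneq\Sigma$ with $|S|\ge2$, and is positive definite at the others. For $j\in S$, let $\Db_j$ be a component of $\{w\in V_j:(w,w)=-1\}$.
\end{itemize}
Put $s=|S|$, $\Db=\prod_{j\in S}\Db_j$ and $Y=\Gamma\backslash\Db$, where $\Gamma$ is a congruence subgroup of $\Spin(V)$.

In case (H), let $\Lc$ be the product of the tautological line bundles. Its sections are functions homogeneous of degree $-1$ in each $w_j$. The pair $(Y,\Lc)$ has a canonical model over $\Qbar$. We use that the canonical models of automorphic bundles are functorial in the homogeneous bundle and in the Shimura datum, and compatible with tangent bundles \cite{Har85,Mil}. We let $(\Ac^*(Y),\dd)$ be the Dolbeault complex of $\Lc$, with no growth condition.

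In case (R), $Y$ is compact and $(\Ac^*(Y),\dd)$ is its de Rham complex. A class is called algebraic if its periods are algebraic. In both cases, $H^*(Y)$ denotes the cohomology of $\Ac^*(Y)$.

For $x\in V$ and $j\in S$, define a smooth function of $(\tau_j,w_j)$ by
\[
\gamma_j(x)=\frac{1-\exp\big(-4\pi v_j|(x,w_j)|^2/\|w_j\|^2\big)}{(x,w_j)}\quad\text{(H)},\qquad
\gamma_j(x)=\tfrac12\erf\big(\sqrt{2\pi v_j}\,(x,w_j)\big)\quad\text{(R)}.
\]
Let $D=\bar\partial_\tau+\dd$. Dropping the index $j$, we have
\begin{equation}\label{eq:Dgamma}
D\gamma=4\pi e^{-4\pi v|(x,w)|^2/\|w\|^2}\,D\Big(\frac{v\,(x,\bar w)}{\|w\|^2}\Big),\qquad\text{resp.}\qquad
D\gamma=\sqrt2\,e^{-2\pi v(x,w)^2}\,D\big(\sqrt v\,(x,w)\big).
\end{equation}
For a $\Qbar$-valued Schwartz function $\phi$ on $V(\hat F)$, put
\[
\Theta_V(\phi):=\sum_{x\in V}\phi(x)\,\eb(\tr Q(x)\tau)\bigwedge_{j\in S}D\gamma_j(x).
\]
This is a $D$-closed form of degree $s$ on $\Hb^\Sigma\times Y$, of moderate growth with all its derivatives. Let $\Theta_V^a(\phi)$ be its part of degree $a$ in $\tau$.

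By \eqref{eq:Dgamma}, every coefficient of $\Theta_V(\phi)$ is a Siegel theta function with one linear factor at each $j\in S$. The linear form depends only on the positive part of $x$ for the $\dd$-component, and only on the negative part for the $d\bar\tau_j$-component. The usual transformation law \cite[Theorem 4.1]{Bor}, applied at each place, shows that $\Theta_V(\phi)$ takes values in $\omega^k$ for a congruence subgroup of $\SL_2(F)$. Here $k=\frac12\dim V-1$ in case (H), and $k=\frac12\dim V$ in case (R).

Let $N=F^{8d}$ with the sum of squares, and let $\phi_\mu$ be the characteristic functions of the cosets of $\hat\Oc_F^{8d}$ in $\frac12\hat\Oc_F^{8d}$. The theta series $\theta_\mu=\sum_{x\in N}\phi_\mu(x)\eb(\tr Q(x)\tau)$ are algebraic. They are pullbacks of the second order theta constants on a Siegel space, so they have no common zero in $\Hb^\Sigma$. From the definition,
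\begin{equation}\label{eq:restrict}
\Theta_{V\oplus N}(\phi\otimes\phi_\mu)|_{\Hb^\Sigma\times\Db}=\theta_\mu\,\Theta_V(\phi).
\end{equation}

\subsection{Special cycles}
Write $\Theta_V^0(\phi)=\sum_{m\in F}\Theta_m\,\eb(\tr m\tau)$, where
\[
\Theta_m=\sum_{Q(x)=m}\phi(x)\bigwedge_{j\in S}\dd\gamma_j(x).
\]

\begin{lemma}\label{lem:cycles}
If $m$ is totally positive, the class of $\Theta_m$ in $H^s(Y)$ is algebraic and independent of $v$.
\end{lemma}

\begin{proof}
Let $\gamma_j^\infty$ be $1/(x,w_j)$ in case (H), and $\frac12\sgn(x,w_j)$ in case (R). As currents,
\[
\bigwedge_j\dd\gamma_j^\infty-\bigwedge_j\dd\gamma_j
=\dd\sum_j\pm\Big(\bigwedge_{i<j}\dd\gamma_i^\infty\Big)(\gamma_j^\infty-\gamma_j)\bigwedge_{i>j}\dd\gamma_i .
\]
The factors involve separate variables. If $Q(x)=m$ and $w_j$ lies in a compact set, then $|x_j|^2\ll1+|(x,w_j)|^2$. So each factor has mass $O(e^{-\delta|x_j|^2})$ on that set, for some $\delta>0$. We may therefore sum over $x$, and $\Theta_m$ is cohomologous to the locally finite sum $\sum\phi(x)\bigwedge_j\dd\gamma_j^\infty(x)$.

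There are finitely many $\Gamma$-orbits of $x$ in this sum. Each gives a special cycle $Z_x=\Gamma_x\backslash\{w\perp x\}\to Y$ of codimension $s$. In case (R), the current attached to the orbit is integration over the co-oriented cycle $Z_x$, which has a rational class.

In case (H), it is the residue current of $\prod_j(x,w_j)^{-1}$. Up to sign, it represents the Gysin image of the polar part of this section, which lies in $H^0(Z_x,\Lc\otimes\det\mathcal N)$ for the normal bundle $\mathcal N$. The polar part comes from an invariant section on the compact dual of $Z_x$ defined over $\Qbar$. It is therefore algebraic, and so is its Gysin image.
\end{proof}

\subsection{A vanishing theorem}

\begin{lemma}\label{lem:vanish}
Suppose $n\ge8d$. Then $H^{s-1}(Y)=0$. The space $H^s(Y)$ is finite-dimensional, and its algebraic classes form a $\Qbar$-structure.
\end{lemma}

\begin{proof}
In case (R), only the vanishing needs proof. The components of a harmonic form of each multidegree are harmonic. In total degree $s-1$, such a component has degree $0$ at some $j\in S$. Being closed, it is constant along $\Db_j$, so its lift to $\Gamma\backslash\prod_{i\in S}\Spin(V_i)$ is invariant under $\Spin(V_j)$. By strong approximation, it is an invariant form. The invariant forms on a product of hyperbolic $n$-spaces have degree divisible by $n$, and $0<s-1<n$. So the form is zero.

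In case (H), $V$ has Witt index $2$ and the boundary of the Baily--Borel compactification has codimension $(n-1)d$. By Lemma~\ref{lem:koecher}, we have $H^q(Y)=H^q(\overline Y,\Lc)$ for $q\le d$, where $\overline Y$ is a smooth toroidal compactification. This proves the second claim. It also shows that a class in $H^{d-1}(Y)$ is represented by a smooth form $\alpha$ on $\overline Y$.

We claim that $\alpha$ is square integrable for the invariant metrics. It is enough to check this on a Siegel set. Use tube coordinates $(a_j,b_j,\zeta_j)\in\C\times\C\times\C^{n-2}$ on $\Db_j$, and put $r_j=\operatorname{Im}a_j\operatorname{Im}b_j-|\operatorname{Im}\zeta_j|^2$. On a Siegel set, the real parts are bounded, and there are parameters $1\ll t_2\ll t_1$ with
\[
\operatorname{Im}a_j\asymp t_1,\qquad\operatorname{Im}b_j\asymp t_2,\qquad|\operatorname{Im}\zeta_j|\ll t_2,\qquad r_j\asymp t_1t_2 .
\]
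The differentials of the coordinates and the standard section of $\Lc$ are frames of $\Omega^1_{\overline Y}(\log\partial)$ and of $\Lc$ near the closure of this set \cite{Mum}. Thus $\alpha$ has bounded coefficients in the conjugate differentials. These have norm $O(t_1)$, the standard section has squared norm $\prod r_j$, and the invariant volume has density $\prod r_j^{-n}$. The integral of $|\alpha|^2$ is therefore at most a constant times
\[
\iint_{1\ll t_2\ll t_1}t_1^{2(d-1)}(t_1t_2)^{d(1-n)}(t_1t_2^{n-1})^d\,\frac{dt_1\,dt_2}{t_1t_2}
=\iint_{1\ll t_2\ll t_1}t_1^{d(4-n)-2}\,\frac{dt_1\,dt_2}{t_1t_2}<\infty .
\]

By Kodaira's decomposition, $\alpha$ is the sum of an $L^2$ harmonic form $h$ and an $L^2$ limit of exact forms. Locally square integrable forms also compute $H^{d-1}(Y)$. This space is finite-dimensional, so the limit is exact.

Since $Y$ is complete, each multidegree component of $h$ is harmonic, and hence killed by every $\bar\partial_j$. Such a component has degree $0$ at some place $j$. If it were non-zero, it would generate a unitary holomorphic representation of $\Spin(n,2)$ of scalar weight $1$. These exist only in weight $0$ and in weights $\ge n/2-1$ \cite{Wal}. Hence $h=0$.
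\end{proof}

\subsection{The algebraicity theorem}
A \emph{$q$-cycle} on $Y$ is a continuous functional on the Fr\'echet space $\Ac^q(Y)$ which vanishes on exact forms. We call it \emph{algebraic} if it takes algebraic values on algebraic classes. If $H^q(Y)$ is finite-dimensional, then the exact forms are a closed subspace, and by Hahn--Banach every functional on $H^q(Y)$ is given by a cycle.

\begin{theorem}\label{thm:key}
Suppose $k=1$, and let $P$ be an algebraic $(s-1)$-cycle on $Y$. Then the closed $(0,1)$-form $\xi=P(\Theta_V^1(\phi))$ defines an algebraic class in $H^1(\overline X,\omega)$, where $X$ is the connected Hilbert modular variety on which it is defined.
\end{theorem}

\begin{proof}
Let $N_a$ and $N_b$ be two copies of $N$. Attach spaces $Y_a$, $Y_b$, $Y_{ab}$ to $V\oplus N_a$, $V\oplus N_b$, $V\oplus N_a\oplus N_b$. Choose the levels to fix all the Schwartz functions below, and to give a commutative square of maps $Y\to Y_a\to Y_{ab}$ and $Y\to Y_b\to Y_{ab}$. This may replace $Y$ by a finite cover, in which case we compose $P$ with the trace. We apply a functional on a smaller space to forms on a larger one by pulling them back.

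By Lemma~\ref{lem:vanish}, $P$ vanishes on the closed $(s-1)$-forms on $Y_a$, and $\dd\Ac^{s-1}(Y_a)$ is a closed subspace. So there is a continuous functional $P_a$ on $\Ac^s(Y_a)$ with $P_a\circ\dd=P$. Define $P_b$ in the same way. Then $\ell=P_a-P_b$ is an $s$-cycle on $Y_{ab}$.

We claim that $P_a$ and $P_b$ can be chosen so that $\ell$ is algebraic. Let
\[
\mathcal K=\ker\big(H^s(Y_{ab})\to H^s(Y_a)\oplus H^s(Y_b)\big).
\]
For $[\alpha]\in\mathcal K$, write $\alpha|_{Y_a}=\dd\alpha_a$ and $\alpha|_{Y_b}=\dd\alpha_b$, and put $\delta[\alpha]=[\alpha_a|_Y-\alpha_b|_Y]\in H^{s-1}(Y)$. Then $\ell=P\circ\delta$ on $\mathcal K$.

To see that $\delta$ preserves algebraic classes, let $\mathcal M$ be the mapping fibre of the difference map $\Ac^*(Y_a)\oplus\Ac^*(Y_b)\to\Ac^*(Y)$. By Lemma~\ref{lem:vanish}, the sequence
\[
0\to H^{s-1}(Y)\to H^s(\mathcal M)\to H^s(Y_a)\oplus H^s(Y_b)
\]
is exact. Up to sign, $\delta$ is induced by the restriction map $H^s(Y_{ab})\to H^s(\mathcal M)$. This construction can be made with Zariski cohomology over $\Qbar$ in case (H), and with singular cochains over $\Qbar$ in case (R). It commutes with the comparison maps.

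Thus $\ell|_{\mathcal K}$ is algebraic. Extend it to an algebraic functional $\ell'$ on $H^s(Y_{ab})$. The difference $\ell-\ell'$ factors through $H^s(Y_a)\oplus H^s(Y_b)$. Adding cycles to $P_a$ and $P_b$, we can arrange that $\ell=\ell'$. This proves the claim.

Now put
\[
G_\mu=P_a\big(\Theta^0_{V\oplus N_a}(\phi\otimes\phi_\mu)\big),\qquad
G'_\nu=P_b\big(\Theta^0_{V\oplus N_b}(\phi\otimes\phi_\nu)\big).
\]
These are smooth modular forms of weight $1+4d$. We have $\bar\partial_\tau\Theta^0=-\dd\Theta^1$. So \eqref{eq:restrict} gives $\bar\partial G_\mu=\pm\theta_\mu\xi$ and $\bar\partial G'_\nu=\pm\theta_\nu\xi$, with the same sign throughout. It also gives
\[
\theta_\nu G_\mu-\theta_\mu G'_\nu=\ell\big(\Theta^0_{V\oplus N_a\oplus N_b}(\phi\otimes\phi_\mu\otimes\phi_\nu)\big).
\]
This form is holomorphic on $\Hb^\Sigma$, and at the cusps by Koecher's principle. By Lemma~\ref{lem:cycles}, its non-constant Fourier coefficients are algebraic. They determine a form of positive weight, so the form is algebraic.

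The sections $G_\mu/\theta_\mu$ and $G'_\nu/\theta_\nu$ are thus primitives of $\pm\xi$ on Zariski open sets covering $X$, and their differences are algebraic. So the class of $\xi$ in $H^1(X^{\an},\omega)$ is that of a \v Cech cocycle over $\Qbar$. Since $P$ has compact support, $\xi$ has moderate growth. The injectivity in Lemma~\ref{lem:koecher} shows that its class on $\overline X$ is algebraic.
\end{proof}

\section{Doi--Naganuma lifts in higher degree}\label{sec:DN}

Let $F_0$ be totally real of degree $d$. Until the last step of Section~\ref{subsec:proofC}, we assume $d\ge2$. Let $F$ be a totally real quadratic extension of $F_0$, or else $F_0\times F_0$. Let $X_0$ and $X$ be the Hilbert modular varieties of $F_0$ and $F$. Let $\pi_0$ be the representation of $f_0$, and assume that its base change $\pi$ is cuspidal. In the split case, $X=X_0\times X_0$, $\pi=\pi_0\boxtimes\pi_0$, and $W^q(\pi)=\bigoplus_aW^a(\pi_0)\otimes W^{q-a}(\pi_0)$.

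\subsection{The kernel}
We apply Section~\ref{sec:theta} over $F_0$ to
\[
V=\left\{\begin{pmatrix}a&\nu\\\nu'&b\end{pmatrix}:a,b\in F_0,\ \nu\in F\right\},\qquad Q=\det .
\]
This is case (H), with $k=1$ and $\Spin(V)=\SL_2(F)$. At each place of $F_0$, we identify $\Hb^2$ with $\Db_j$ by $w=\left(\begin{smallmatrix}z_1z_2&z_1\\z_2&1\end{smallmatrix}\right)$. Then $\Lc=\omega$. The two $\Qbar$-structures on this bundle differ by a fixed power of $2\pi i$, since both give a square root of the canonical bundle. So $\Theta_V(\phi)$ defines a class in $H^d(\overline X_0\times\overline X,\omega\boxtimes\omega)$, on one connected component.

\begin{proposition}\label{prop:components}
After multiplication by a non-zero constant depending only on $d$, the following K\"unneth components of this class are algebraic.
\begin{enumerate}
\item If $F$ is a field, those of degrees $(0,d)$ and $(1,d-1)$.
\item If $F$ is split and $d\ge3$, those of degrees $(0,1,d-1)$ and $(1,a,d-1-a)$ for $1\le a\le d-2$.
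\end{enumerate}
\end{proposition}

\begin{proof}
The constant allows us to use the $\Qbar$-structure of $\Lc$ on $X$. Write $\Theta_V(\phi)=\sum\alpha_i\wedge\beta_i+D\gamma$ by the K\"unneth formula. For a $(d-1)$-cycle $P$, the analytic class of $P(\Theta^1_V(\phi))$ is $\sum P(\beta_i)[\alpha_i]$, summed over the $\alpha_i$ of degree $1$. The analytic class of $\Theta_m$ is $\sum a_m(\alpha_i)[\beta_i]$, summed over the $\alpha_i$ of degree $0$, where $a_m$ is the $m$-th Fourier coefficient.

By Lemma~\ref{lem:koecher}, algebraic functionals on the cohomology of $\overline X$ in case (1), or of $\overline X_0$ in case (2), are given by algebraic cycles in degrees at most $2d-2$, resp.\ $d-2$. Apply Theorem~\ref{thm:key} to such cycles, or to their products in the split case. This proves the claims for the components of degree $1$ on $X_0$.

The $a_m$ with $m$ totally positive span the dual of $H^0(\overline X_0,\omega)$. So Lemmas~\ref{lem:cycles} and~\ref{lem:koecher} prove the claim for degree $(0,d)$. In the split case, apply an algebraic $1$-cycle to the first variable of $\Theta_m$. This gives an algebraic class in $H^{d-1}(X_0^{\an},\omega)$. The claim for degree $(0,1,d-1)$ follows from the injectivity in Lemma~\ref{lem:koecher}.
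\end{proof}

\subsection{Pairing with cusp forms}
Work at one place of $F_0$, and put $p(z_1,z_2)=(x,w)$. This polynomial has degree at most one in each variable. We have
\[
\|w\|^2=4y_1y_2,\qquad 4y_1y_2\,Q(x)=|p(\bar z_1,z_2)|^2-|p(z_1,z_2)|^2 .
\]
Put
\[
\kappa(\tau,z_1,z_2)=\frac{\pi iv}{2y_1y_2}\,p(\bar z_1,\bar z_2)\;\eb\!\left(\frac{|p(\bar z_1,z_2)|^2\tau-|p(z_1,z_2)|^2\bar\tau}{4y_1y_2}\right).
\]
The exponential and the factor $v/y_1y_2$ are unchanged when two of the three variables are conjugated. Also $\partial_{\bar z_1}\big(p(\bar z_1,\cdot)/y_1\big)=-\frac i2p(z_1,\cdot)/y_1^2$, and similarly for $z_2$. So \eqref{eq:Dgamma} gives
\begin{equation}\label{eq:symmetric}
\eb(Q(x)\tau)\,D\gamma(x)=\kappa(\tau,z_1,z_2)\frac{d\bar\tau}{v}-\kappa(\bar\tau,\bar z_1,z_2)\frac{d\bar z_1}{y_1}-\kappa(\bar\tau,z_1,\bar z_2)\frac{d\bar z_2}{y_2}.
\end{equation}
These formulas make sense whenever $vy_1y_2>0$. Let $\Omega$ be the product of these regions over the places of $F_0$.

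Let $R=\{(g,h)\in\GL_2\times\mathrm{Res}_{F/F_0}\GL_2:\det g=\Nm\det h\}$, where $h$ acts on $V$ by $x\mapsto hx\,{}^th'$. The Weil representation extends to $R$ as in \cite[\S5]{HK}: the element $(\diag(1,t),h)$ acts by $\phi\mapsto|t|^{-1}\phi(h^{-1}\cdot)$. The action of $R(\hat F_0)$ preserves $\Qbar$-valued Schwartz functions.

Under $(x,\tau,z)\mapsto(hx,\tau/t,hz)$, the function $\eb(Q(x)\tau)\gamma(x)$ is multiplied by $(c_1z_1+d_1)(c_2z_2+d_2)/t$. Together with the factor $|t|^{-1}$, this is the automorphy factor of $\omega\boxtimes\omega$. Hence the forms $\Theta_V(r\phi)$, for $r\in R(\hat F_0)$, define an $\omega\boxtimes\omega$-valued form $\Theta$ on
\[
X_R=R(F_0)\backslash\Omega\times R(\hat F_0)/U .
\]
Each component of $X_R$ is finitely covered by a product of connected Hilbert modular varieties, on which Proposition~\ref{prop:components} applies to $\Theta$.

For $\varphi_0\in\pi_0^{\mathrm{hol}}$, $\varphi\in(\pi^\vee)^{\mathrm{hol}}$ and $\xi\in\bigwedge^{2d}(\C^{\Sigma_0}\oplus\C^\Sigma)$, consider the Serre pairing on $X_R$ of $\Theta$ with $\omega^\xi_{\varphi_0\boxtimes\varphi}$. Put
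\[
T=\bigwedge_{j\in\Sigma_0}(e_j-e_{j'}-e_{j''}),
\]
and identify the top exterior power with $\C$.

\begin{proposition}\label{prop:pairing}
The pairing equals $I(\phi,\varphi_0,\varphi)\cdot T\wedge\xi$, where $I$ is a non-zero trilinear form independent of $\xi$.
\end{proposition}

\begin{proof}
Expand $\Theta$ by \eqref{eq:symmetric}. Its $3^d$ terms correspond to the terms of $T$, with the same signs. Each pairs with exactly one basis vector $\xi=e_J$, namely the complementary one.

At each place, conjugating $(\tau,z_1)$ or $(\tau,z_2)$ is an involution of $X_R$ which preserves the density $du\,dv\,dx_1dy_1dx_2dy_2/(vy_1y_2)$. These involutions turn each of the $3^d$ integrals into the same one. Up to a constant, it is
\[
I=\int_{X_R}\sum_{x\in V}((g,h)\phi)(x)\prod_j\kappa_j(x)\cdot\varphi_0(\tau,g)\,\varphi(\bar z,h).
\]

It remains to show that $I$ is not identically zero. Integration in $(\tau,g)$ gives the theta lift $\Phi(z,h)$ of $\varphi_0$. At each real place, the Schwartz function is the Gaussian times one of the two isotropic linear forms on the negative plane. The theta lift of $\pi_0$ to $\GL_2(\mathbb A_F)$ is non-zero and equals its base change $\pi$. This is due to Shimizu \cite{Shz} in the split case; for the other case see \cite{Cog}.

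The holomorphic vectors generate $\pi_0$, and $R(\R)\to\GL_2(\R)$ is onto at each place. So some holomorphic $\varphi_0$ has a non-zero lift, for an archimedean vector in the polynomial Fock model. This vector has $\SO_2$-weight opposite to that of $\varphi_0$. It is therefore a polynomial whose degree in the negative variables exceeds its degree in the positive variables by one.

The non-compact part of $\mathfrak{so}(2,2)$ acts by multiplication by the product of a positive and a negative variable, plus terms of lower degree. By induction on the degree, the linear forms in the negative variables generate all such polynomials. The two isotropic linear forms are exchanged by $h=(\diag(1,-1),\diag(1,-1))$.

Hence $\Phi\ne0$ for some $\phi$ and $\varphi_0$. It is a vector of weight one in $\pi$, so it is holomorphic. Taking $\varphi(z,h)=\overline{\Phi(\bar z,h)}$ gives $I\ne0$.
\end{proof}

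Choose $\phi,\varphi_0,\varphi$ algebraic with $I\ne0$. Propositions~\ref{prop:components} and~\ref{prop:pairing} and Lemma~\ref{lem:basic}(1),(3) now give the following.
\begin{equation}\label{eq:cT}
\parbox{0.84\textwidth}{There is a single $c\in\C^\times$ such that the components of $cT$ in the degrees listed in Proposition~\ref{prop:components} lie in $W^*(\pi_0)\otimes W^*(\pi)$.}
\end{equation}
We will not need the value of $c$.

\subsection{Proof of Theorem~\ref{thmC}}\label{subsec:proofC}
Put $E=\C^{\Sigma_0}$. The element $cT$ is the image of $ce_{\Sigma_0}$ under the map induced by $(1,-\beta)\colon E\to E\oplus\C^\Sigma$.

\begin{proof}[Proof of (1)]
For $d\le2$, this follows from Lemma~\ref{lem:basic}(3). Let $d\ge3$, and take $F$ split. Let $B^q\subset\bigwedge^qE^*$ be the $\Qbar$-structure dual to $W^q(\pi_0)$, and choose $0\ne\delta\in W^d(\pi_0)$. By Lemma~\ref{lem:basic}(3), the spaces $B^q$ and $B^{d-q}$ are dual under $(b,b')\mapsto(b\wedge b')(\delta)$.

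Write $ce_{\Sigma_0}=t\delta$. The value of $cT$ on $b\otimes b'\otimes b''$ is $\pm t\,(b\wedge b'\wedge b'')(\delta)$. By \eqref{eq:cT} in degree $(0,1,d-1)$, the number $t$ is algebraic. By \eqref{eq:cT} in degree $(1,a,d-1-a)$, we then have $B^1\wedge B^a\subseteq B^{a+1}$ for $1\le a\le d-2$. For $a=d-1$, this inclusion is the duality above. Thus $B^q=\bigwedge^qB^1$ for all $q$, and (1) follows.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose first that $d\ge2$. By \eqref{eq:cT} in degree $(0,d)$ and part (1) for $f$, the decomposable vector $\beta(ce_{\Sigma_0})$ lies in $\bigwedge^dW^1(f)$. Hence $ce_{\Sigma_0}=w_1\wedge\dots\wedge w_d$ for some $w_i\in E$ with $\beta(w_i)\in W^1(f)$. The component of $cT$ of degree $(1,d-1)$ is
\[
\sum_i\pm\,w_i\otimes\beta(w_1\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_d).
\]
The right-hand factors are linearly independent and lie in $W^{d-1}(f)$. So $w_i\in W^1(f_0)$ by \eqref{eq:cT}. Thus $\beta(W^1(f_0))\subseteq W^1(f)$, and part (1) gives the inclusion in all degrees.

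Now suppose $F_0=\Q$. Choose a real biquadratic field $M\supset F$ over which $f_0$ remains cuspidal. For a character $\eta$ of $\Gal(M/\Q)$, put $L_\eta=L^*(\Ad^0\varrho_{f_0}\otimes\eta)$, and let $e_\eta$ be an $\eta$-eigenvector with coordinates $\pm1$. By Lemma~\ref{lem:basic}(2), the space $W^1(f_M)$ has a basis $e_\eta/p_\eta$ with $p_\eta\in\C^\times$.

By part (1) and Lemma~\ref{lem:basic}(3), we have $\prod p_\eta\sim\prod L_\eta$. Apply the case $d=2$ to the three quadratic subfields of $M$. It gives $p_1p_\eta\sim L_1L_\eta$ for each $\eta\ne1$. Therefore $p_1^2\sim L_1^2$, so $p_1\sim L_1$. Descending from $M$ to $F$ proves the inclusion for $F_0=\Q$.

Finally, the first displayed class in (2) is the image of a generator of $W^d(f_0)$. The anti-invariant subspace of $\C^\Sigma$ is defined over $\Qbar$ by Lemma~\ref{lem:basic}(2). So some multiple of the second class lies in $W^d(f)$. The product of the two classes generates $W^{2d}(f)$ by Lemma~\ref{lem:basic}(3), so part (1) shows that this multiple is algebraic.
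\end{proof}

\section{Motivic action conjecture}

\subsection{Conjecture for base change forms}
Let $F/F_0$ be as in Theorem~\ref{thmC}(2). The norm map $\Nm\colon U_f\to U_{f_0}$ satisfies $\lambda_j\circ\Nm=\lambda_{j'}+\lambda_{j''}$. So $\beta(U_{f_0}^\vee)\subseteq U_f^\vee$. Since $\beta$ is injective, this and Theorem~\ref{thmC} give
\begin{equation}\label{eq:descent}
U_{f_0}^\vee=\beta^{-1}(U_f^\vee),\qquad W^1(f_0)=\beta^{-1}(W^1(f)).
\end{equation}
By Theorem~\ref{thmC}(1), Conjecture~\ref{conjA} for $f$ therefore implies Conjecture~\ref{conjA} for $f_0$.

\subsection{Proof of Theorem~\ref{thmE}}
Let $\varrho=\Ind_K^F\chi$, so that $\Ad^0\varrho=\chi_{K/F}\oplus\Ind_K^F\psi$. The vector $\varrho(c_j)$ lies in the first summand if $j\in S$, and in the second if $j\in C$. Thus $U_f^\vee$ is the sum of its intersections with $\C^S$ and $\C^C$. The same holds for $W^1(f)$, by Lemma~\ref{lem:basic}(1) with $\eta=\chi_{K/F}$.

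Since $\varrho$ is odd, $\chi$ is even at one place above $j\in S$ and odd at the other. For $x\in K$, write $x_{j,1}$ and $x_{j,2}$ for its images at these places, in this order. Then $\chi_\infty(x)=\prod_{j\in S}\sgn x_{j,2}$. Let $K^1$ be the torus of elements of norm one. A vector $\xi\in\C^S$ lies in $U_f^\vee$ exactly when
\begin{equation}\label{eq:periods}
\sum_{j\in S}\xi_j\log|\epsilon_{j,1}|\in\Qbar\qquad\text{for all units }\epsilon\in K^1 .
\end{equation}
It is enough to show that such a $\xi$ lies in $W^1(f)$. A real quadratic base change disjoint from the field of $\varrho$ doubles $|S|$. So by \eqref{eq:descent}, we may assume $|S|\ge2$.

Apply case (R) to $V=K$ with the norm form. Parametrize $\Db_j$ by $w=(e^{t_j},-e^{-t_j})/\sqrt2$. Then $Y$ is the torus $\Gamma\backslash\R^S$, where $\Gamma$ acts through a group of units of norm one, and $\epsilon$ translates by $(\log\epsilon_{j,1})_j$. By \eqref{eq:periods}, the form $\sum\xi_jdt_j$ has algebraic periods. Hence
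\[
P(\alpha)=\int_Y\Big(\sum_j\xi_j\,dt_j\Big)\wedge\alpha
\]
is an algebraic $(s-1)$-cycle.

At a place of $S$, put $x_\pm=x_2e^t\pm x_1e^{-t}$. Then $x_+^2-x_-^2=4x_1x_2$, and \eqref{eq:Dgamma} reads
\[
D\gamma(x)=\sqrt v\,e^{-\pi vx_-^2}\Big(x_+\,dt+\frac i4\,x_-\frac{d\bar\tau}{v}\Big).
\]
Since $dx_\pm/dt=x_\mp$, we have
\[
\int_\R\sqrt v\,e^{-\pi vx_-^2}x_+\,dt=\frac{\sgn x_2+\sgn x_1}{2},\qquad
\int_\R\sqrt v\,e^{-\pi vx_-^2}x_-\,dt=e^{4\pi vx_1x_2}\,\frac{\sgn x_2-\sgn x_1}{2}.
\]
Unfolding the integral over $Y$ gives
\begin{equation}\label{eq:unfold}
P(\Theta_V^1(\phi))=\pm\frac i4\sum_{j\in S}\xi_j\,\vartheta_j(\phi)\frac{d\bar\tau_j}{v_j},\qquad
\vartheta_j(\phi)=\sum_x\phi(x)\chi_\infty(x)\,\eb\big(\tr\Nm(x)\tau^{\{j\}}\big).
\end{equation}
Here $x$ runs over the elements of $K^\times/\Gamma$ whose norm is negative exactly at $j$. The sign does not depend on $j$, because each term differs from $d\bar\tau_j\wedge\bigwedge_{i\in S}dt_i$ by one transposition.

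We now identify the $\vartheta_j$. Let $\phi_0$ be a $\Qbar$-valued Schwartz function on $\hat K$. By the construction of dihedral representations in \cite[\S\S1--4]{JL}, the Kirillov model of the finite part of $\pi$ contains the function
\[
a\mapsto|a|^{1/2}\int_{\Nm h=a}\phi_0(h)\chi(h)\,dh ,
\]
where $dh$ is a rational Haar measure on $K^1(\hat F)$. So there is an algebraic $\varphi\in\pi^{\mathrm{hol}}$ with
\[
\varphi(z,1)=\sum_{\nu\in F,\ \nu y\gg0}a(\nu)\,\eb(\tr\nu z),\qquad a(\nu)=\int_{h\in\hat K^\times,\ \Nm h=\nu}\phi_0(h)\chi(h)\,dh .
\]
If $\nu$ is positive at the places of $C$ and $a(\nu)\ne0$, then $\nu$ is a norm from $K$ by Hasse's theorem.

Write $K^1(\hat F)=\bigsqcup_iK^1(F)h_iU$, with $U$ small and fixing $\phi_0$ and $\chi$. Put $\phi=\sum_i\chi(h_i)\phi_0(h_i\,\cdot)$. Then, up to a rational factor independent of $\nu$,
\[
a(\nu)=\sum_{x\in K^\times/\Gamma,\ \Nm x=\nu}\phi(x)\chi_\infty(x)
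\]
for all $\nu$ positive at $C$. Thus \eqref{eq:unfold} is a non-zero algebraic multiple of the restriction of $\omega_\varphi^\xi$ to the component of $\Hb^\Sigma\times\{1\}$. By Theorem~\ref{thm:key}, this restriction is algebraic.

For each $j\in S$, the linear map $\phi_0\mapsto\vartheta_j(\phi)$ is non-zero, as the formula for $a(\nu)$ shows. Choose $\phi_0$ so that no $\vartheta_j(\phi)$ vanishes. The classes of the cusp forms $\vartheta_j(\phi)\,d\bar\tau_j/v_j$ are then linearly independent, by pairing with their complex conjugates. So restriction to this component defines an injective map on $\C^S$, which takes $W^1(f)\cap\C^S$ to algebraic classes. Hence $\xi\in W^1(f)$. \qed

\subsection{Proof of Corollary~\ref{corD} and Theorem~\ref{thmB}}

\begin{proof}[Proof of Corollary~\ref{corD}]
By the class number formula, $e_S/L^*(\chi_{K/F})$ generates the top exterior power of $U_f^\vee\cap\C^S$. So it lies in $W^{|S|}(f)$, by Theorems~\ref{thmE} and~\ref{thmC}(1). Since $W^1(f)\cap\C^C$ spans $\C^C$, we have $e_C/p\in W^{|C|}(f)$ for some $p\in\C^\times$. Multiplying the two classes and using Lemma~\ref{lem:basic}(3) gives $p\,L^*(\chi_{K/F})\sim L^*(\Ad^0\varrho)$. Hence $p\sim L^*(\psi)$.
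\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmC}(1), it is enough to consider $q=1$.

(1) The dihedral group $G$ has a normal Klein four-subgroup, so its order is $4$ or $8$. If it is $8$, then $G_\infty$ cuts out a totally real quadratic extension of $F$. Over this extension, $\varrho$ remains irreducible and has projective image $G_\infty$. By \eqref{eq:descent}, we may assume $G=G_\infty$.

Then $\varrho$ is induced from three quadratic extensions $K_1,K_2,K_3$. None is totally real, since the complex conjugations generate $G$. Each real place of $F$ splits in exactly one of them, so $\Sigma=S_1\sqcup S_2\sqcup S_3$. Theorem~\ref{thmE} applies to each $K_i$ with $S_i\ne\emptyset$. It shows that $W^1(f)$ and $U_f^\vee$ contain a common basis of $\C^\Sigma$, so they are equal.

(2) If $G\cong A_4$, then $G_\infty$ is automatically the Klein four-subgroup. Over a totally real field containing $F'$, the projective image is a $2$-group which still contains $G_\infty$. So (1) applies.

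(3) For $F=\Q$, the equivalence is Lemma~\ref{lem:basic}(3). Otherwise, let $C=\{j\}$. By Theorem~\ref{thmE}, the spaces $W^1(f)$ and $U_f^\vee$ agree in $\C^S$. Their intersections with $\C e_j$ are spanned by $e_j/L'(0,\psi)$ and by $e_j/\lambda_j(u)$, where $u$ spans the line of units attached to $\psi$. So they are equal if and only if $L'(0,\psi)\sim\lambda_j(u)$, which is Stark's conjecture up to $\Qbar^\times$. If $\psi$ has order $2$, $4$ or $6$, then $\Ind_K^F\psi$ has rational character, and Stark's conjecture is known \cite[II.7.4]{Tate}.
\end{proof}

\subsection{Consequence for period invariants}
For the forms of Theorem~\ref{thmB}, we can say exactly which period invariants exist. As in \cite{HL}, the input is Baker's theorem.

\begin{proposition}
Suppose that Conjecture~\ref{conjA} holds for $f$. Then $\omega_f^J$ has a non-zero algebraic multiple if and only if $J=\{j:\varrho(c_j)\in M\}$ for some subrepresentation $M\subseteq\Ad^0\varrho$.
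\end{proposition}

\begin{proof}
The line $\C e_J$ is defined over $\Qbar$ if and only if the subspace $\C^J$ is. This happens exactly when $\{u\in U_f:\lambda_j(u)=0\text{ for }j\in J\}$ has dimension $|\Sigma|-|J|$.

The element $u(\varrho(c_j))$ is a $\Qbar$-combination of units which are real under $\iota_j$. By Baker's theorem, $\lambda_j(u)=0$ only if $u(\varrho(c_j))=0$. So the space above consists of the $u$ which vanish on the subrepresentation $M$ generated by the $\varrho(c_j)$ with $j\in J$. By Dirichlet's theorem, its dimension is the number of $i\in\Sigma$ with $\varrho(c_i)\notin M$.
\end{proof}

\subsection{Explicit example}
Let $F=\Q(\sqrt5)$ and $\epsilon=(1+\sqrt5)/2$, and number the real places so that $\sqrt5>0$ at the first. Put
\[
K_1=F(\sqrt\epsilon),\qquad K_2=F\Big(\sqrt{-\sqrt5}\Big).
\]
The third quadratic extension of $F$ in $K_1K_2$ is $\Q(\zeta_5)$. By Tate's lifting theorem, an embedding $\Gal(K_1K_2/F)\to\mathrm{PGL}_2(\C)$ lifts to an odd dihedral Artin representation. Let $f$ be its newform.

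The conjugate of $K_1$ is $F(\sqrt{-\epsilon})$, which is not contained in $K_1K_2$. So no twist of $f$ is a base change from $\Q$. The first place of $F$ splits in $K_1$, and the second splits in $K_2$. The units of norm one are generated, up to finite index, by $\epsilon+\sqrt\epsilon$ and by $(\alpha+1)/(\alpha-1)$, where $\alpha^2=-\sqrt5$. Theorem~\ref{thmB}(1) shows that
\[
\frac{\omega_f^1}{\log(\epsilon+\sqrt\epsilon)}\qquad\text{and}\qquad
\frac{\omega_f^2}{\log\dfrac{5^{1/4}+1}{5^{1/4}-1}}
\]
form a $\Qbar$-basis of the $f$-isotypic part of $H^1(X,\omega)$.

\end{document}
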